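\documentclass[a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\D}{\mathsf{D}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\slack}{\mathrm{SLACK}}

\title{Periodicity and Complexity of Optimal Loop Schedules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the cyclic scheduling problem that underlies software pipelining: executing a branch-free loop on $m$ identical processors with minimum average cycle time.
The problem is NP-hard, and its membership in NP has been open.
We prove that it is PSPACE-complete, even for two processors and unary data.
We also prove that periodic schedules are not dominant: some loops have no optimal periodic schedule, however far they are unrolled.
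Whether one exists is equivalent to the nontermination of a linear loop program, and this question is PSPACE-complete too.
For tasks of unit length, periodic schedules are dominant exactly when $m\le2$, and in that case we compute an optimal one in polynomial time.
\end{abstract}

\section{Introduction}

This paper concerns the fastest way to run a loop on a bounded number of processors.
The loop body is a finite set of tasks, and a task may depend on tasks of the same or of earlier iterations.
Iterations may overlap, and the goal is to minimize the long-run time per iteration, called the \emph{cycle time}.
Figure~\ref{fig-intro} shows an instance.

\begin{figure}[t]
\[
F=(10,\D)^7\qquad X=(1,3,4,3,1,4,4)^2\qquad Y=(6)^5
\]
\caption{A loop for two processors, made of three independent rings of tasks.
Numbers are task lengths, $\D$ is a pair of parallel unit tasks, and exponents denote repetition.
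Each ring runs from left to right once per iteration.
The optimal cycle time is $77$, and no periodic schedule attains it.}
\label{fig-intro}
\end{figure}

Compilers and production planners use \emph{periodic} schedules, in which a pattern of $K$ iterations is repeated forever~\cite{CDR98,GS94,HM95b,Rau94}.
With unlimited processors this loses nothing: $K=1$ is optimal, and the optimum can be computed in polynomial time~\cite{HM95b,Reiter68}.
With $m$ processors the problem is NP-hard~\cite{Munier96}, and it has been open whether it belongs to NP (see~\cite{DH00,HM95b}).
A related question is whether periodic schedules are \emph{dominant}, that is, whether one of them is always optimal.
To our knowledge this was unresolved for general dependence graphs.

We answer both questions and prove the following.
\begin{itemize}
\item The optimal cycle time $\lambda^*$ is rational, and some schedule completes $N$ iterations by time $\lambda^*N+O(\sqrt N)$ for all $N$ (Theorem~\ref{thm-value}).
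\item Periodic schedules are \emph{not dominant}.
This holds on two processors, and for unit tasks on any $m\ge3$ processors.
In both cases the error term $\sqrt N$ is unavoidable (Theorems~\ref{thm-two} and~\ref{thm-three}).
\item For unit tasks on two processors, an optimal schedule with $K=2$ exists and can be found in \emph{polynomial time} (Theorem~\ref{thm-matching}).
\item Deciding $\lambda^*\le\lambda$ is \emph{PSPACE-complete}, so it is not in NP unless $\mathrm{NP}=\mathrm{PSPACE}$.
Deciding whether an optimal periodic schedule exists is PSPACE-complete as well (Theorem~\ref{thm-pspace}).
\end{itemize}

Our approach treats periodicity as a termination problem (Section~\ref{sec-slack}).
For each strongly connected component of the dependence graph, a counter measures how far the component is ahead of the target rate.
These counters form a linear loop program that stops when one of them becomes negative.
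An infinite run can be turned into a periodic schedule.
If there is none, Motzkin's Theorem yields a lexicographic ranking function, which rules out all values of $K$ at once.

In Figure~\ref{fig-intro}, the ring $F$ leaves windows of length $10$ on the second processor.
The other rings can fill these windows in two ways.
Neither way serves $X$ and $Y$ in the required proportion, and every switch between them wastes time.
An optimal schedule must therefore switch infinitely often, but with frequency tending to zero.

For unit tasks on $m\ge3$ processors we settle dominance, but we do not determine the complexity beyond membership in PSPACE.

\section{Preliminaries}

We write $\N=\{0,1,\dots\}$ and compare vectors coordinatewise.
Constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ depend only on the scheduling instance, unless a particular schedule is under discussion.

\subsection{Two Classical Theorems}

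\begin{theorem}[Motzkin, see~\cite{Schrijver86}]\label{thm-motzkin}
For rational matrices $A$ and $C$, the system $Az\le0\land Cz<0$ has no rational solution if and only if $\xi^TA+\eta^TC=0$ for some rational vectors $\xi\ge0$ and $\eta\ge0$ with $\eta\neq0$.
\end{theorem}

\begin{theorem}[Gallai and Edmonds, see~\cite{LP86}]\label{thm-ge}
Let $H$ be a graph with $k$ vertices whose largest matching has $\nu$ edges.
There is a vertex set $A$, invariant under all automorphisms of $H$, such that $H-A$ has exactly $|A|+k-2\nu$ components of odd size.
\end{theorem}

\subsection{Cyclic Scheduling}

\begin{definition}[Instance]
An \emph{instance} consists of a finite nonempty set $V$ of \emph{tasks} with integer \emph{lengths} $p_v\ge1$, a finite set of \emph{arcs} $(u,v,h)$ from $u\in V$ to $v\in V$ with \emph{height} $h\in\N$, and a number $m\ge1$ of processors.
Every cycle must have positive total height.
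\end{definition}
Lengths and heights are written in binary and $m$ in unary.
The \emph{job} $(v,k)$ is the execution of $v$ in iteration $k$.
We allow jobs of the same task to overlap; an arc $(v,v,1)$ forbids this.
Our counterexamples and reductions are unaffected if all these arcs are added.

\begin{definition}[Schedule]
A \emph{schedule} is a map $s:V\times\N\to\mathbb{R}_{\ge0}$ such that $s(v,k+h)\ge s(u,k)+p_u$ for all arcs $(u,v,h)$ and all $k$, and no point in time lies in more than $m$ of the intervals $[s(v,k),s(v,k)+p_v)$.
It is \emph{$K$-periodic} if there are numbers $P_v$ with $s(v,k+K)=s(v,k)+P_v$ for all $v$ and all large $k$.
It is \emph{periodic} if it is $K$-periodic for some $K\ge1$.
\end{definition}

Let $C_s(N)$ be the time at which the first $N$ iterations are complete, with $C_s(0)=0$.
The \emph{cycle time} of $s$ is $\limsup_N C_s(N)/N$.
Its infimum over all schedules is $\lambda^*$, and a schedule that attains $\lambda^*$ is \emph{optimal}.
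The \emph{lag} of $s$ is
\[
L_s(N)=\max_{0\le N'\le N}\big(C_s(N')-\lambda^*N'\big).
\]
A $K$-periodic schedule has $C_s(N)=N\max_vP_v/K+O(1)$.
Hence an optimal periodic schedule has bounded lag.

Since heights are nonnegative, schedules for consecutive ranges of iterations can be concatenated.
In particular, if $N$ iterations can be executed in time $T$, then $\lambda^*\le T/N$.

A schedule is \emph{normal} if its start times are integers and $s(v,k)\le s(v,k+1)$ for all $v,k$.
The following reduction is standard.

\begin{lemma}\label{lem-normal}
For every schedule $s$ there is a normal schedule $s'$ with $C_{s'}\le C_s$.
\end{lemma}
\begin{proof}
Round all start times down.
This preserves the arcs, because lengths are integers.
The jobs that now run in $[t,t+1)$ all ran just before time $t+1$ originally, so there are at most $m$ of them.

Each bounded interval contains finitely many start times, so we can next sort the start times of each task.
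Consider an arc $(u,v,h)$.
If $k+h+1$ jobs of $v$ start by time $t$, then $k+1$ of them have index at least $h$, so $k+1$ jobs of $u$ start by time $t-p_u$.
Thus sorting preserves the arcs.
Neither step increases $C_s$.
\qed
\end{proof}

A \emph{ring} is a sequence of sets of tasks, called \emph{levels}.
Every task of a level has an arc of height $0$ to every task of the next level, and every task of the last level has an arc of height $1$ to every task of the first.
We write rings as in Figure~\ref{fig-intro}.
The \emph{position} of a ring is the total processing time it has received so far.

\section{Slack Loops}\label{sec-slack}

Let $V_1,\dots,V_c$ be the strongly connected components of the instance, in topological order, and fix a task $r_j\in V_j$ for each $j$.
An arc is \emph{inner} if it stays within a component, and \emph{outer} otherwise.

\subsection{The State Graph}

Given a normal schedule, let $x_v(t)$ be the number of jobs of $v$ started before time $t$.
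Within a component these numbers stay close to each other, so we can record their differences in a finite graph.

\begin{definition}[State graph]
A \emph{state} is a pair $(z,R)$.
Here $z\in\Z^V$ satisfies $z_{r_j}=0$ for all $j$ and $z_v\le z_u+h$ for all inner arcs $(u,v,h)$, and $R$ is a multiset of at most $m$ pairs $(v,r)$ with integers $0<r<p_v$.
Let $R_u$ be the number of pairs in $R$ with first entry $u$.
The state has an outgoing \emph{edge} for each $a\in\N^V$ with
\begin{equation}\label{eq-edge}
|R|+\sum_va_v\le m,\qquad
z_v+a_v\le z_u-R_u+h\ \text{ for all inner arcs }(u,v,h).
\end{equation}
Its target is $(z',R')$, where $z'_v=z_v+a_v-a_{r_j}$ for $v\in V_j$.
To obtain $R'$, add $a_v$ copies of $(v,p_v)$ to $R$ for each $v$, decrease all second entries by one, and delete the pairs whose second entry is zero.
The \emph{progress} of the edge $e$ is $\pi(e)=(a_{r_1},\dots,a_{r_c})$.
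\end{definition}

An edge describes one time unit, in which $a_v$ jobs of $v$ start.
The multiset $R$ lists the running jobs with their remaining times.
By strong connectivity, $|z_v|$ is at most the sum of all heights.
So the set $Q$ of states is finite, states have polynomial size, and edges can be recognized in polynomial time.
We extend $\pi$ additively to walks.
Closed walks $\gamma$ always have length $|\gamma|\ge1$.

\begin{lemma}\label{lem-walks}
\begin{enumerate}[(a)]
\item A normal schedule yields an infinite walk whose first $t$ edges have progress $(x_{r_1}(t),\dots,x_{r_c}(t))$.
\item A closed walk $\gamma$ yields start times $\sigma(v,k)\in\Z$ for all $k\in\Z$ and all $v\in V_j$ with $\pi_j(\gamma)>0$.
They respect the inner arcs and the processor bound, and $\sigma(v,k+\pi_j(\gamma))=\sigma(v,k)+|\gamma|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), put $z_v=x_v(t)-x_{r_j}(t)$ for $v\in V_j$, and let $R$ list the jobs started before $t$ and unfinished at $t$.
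Exactly the first $x_u(t)-R_u$ jobs of $u$ are finished at time $t$.
Thus \eqref{eq-edge} expresses the processor bound and the inner arcs at time $t$.

For (b), repeat $\gamma$ in both directions of time, and let $a(t)$ be the label at time $t$.
Let $x(0)$ be the vector $z$ of the first state and put $x(t+1)=x(t)+a(t)$.
On each component, $x(t)$ differs from the current $z$ by a constant.
Hence $x_v(t+|\gamma|)=x_v(t)+\pi_j(\gamma)$ for $v\in V_j$.
Start $(v,k)$ at the time $t$ with $x_v(t)\le k<x_v(t+1)$.
Every pair leaves $R$ after finitely many steps, so $R$ always lists exactly the running jobs.
Now \eqref{eq-edge} gives the claim as in (a).
\qed
\end{proof}

\subsection{The Optimal Cycle Time}

Let $\rho$ be the largest number such that some convex combination of the vectors $\pi(\gamma)/|\gamma|$, for simple cycles $\gamma$, is at least $\rho$ in every coordinate.
It is the value of a linear program and therefore rational.

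\begin{theorem}\label{thm-value}
We have $\lambda^*=1/\rho$, and some schedule has lag $O(\sqrt N)$.
\end{theorem}
\begin{proof}
Let $s$ be normal.
The first $C_s(N)$ edges of its walk have progress at least $N$ in every coordinate.
They decompose into simple cycles and a path with fewer than $|Q|$ edges.
Hence $N-m|Q|\le\rho\,C_s(N)$.
The sequential schedule shows that $\rho>0$, and Lemma~\ref{lem-normal} gives $\lambda^*\ge1/\rho$.

Conversely, let cycles $\gamma_i$ with weights $\theta_i$ attain $\rho$, and let $b\in\N$.
By Lemma~\ref{lem-walks}(b), in time $\theta_ib/\rho+O(1)$ we can execute $\lceil\theta_ib\,\pi_j(\gamma_i)/(\rho|\gamma_i|)\rceil$ iterations of every component $j$, if outer arcs are ignored.
Doing this for each $i$ in turn, we can advance every component by any amount up to $b$ iterations in time $b/\rho+O(1)$.

Divide the iterations into consecutive batches of sizes $1,2,3,\dots$
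In round $b$, component $j$ executes batch number $b-j+1$, if this number is positive.
The outer arcs are respected, since the components are in topological order.
Batch $i$ is complete after round $i+c-1$, that is, by time $i(i+1)/(2\rho)+O(i)$.
If the $N$-th iteration lies in batch $i$, then $N=i(i+1)/2-O(i)$ and $i=O(\sqrt N)$.
So $C_s(N)\le N/\rho+O(\sqrt N)$.
\qed
\end{proof}

\subsection{Ranking Functions and Periodicity}

\begin{definition}[Slack loop]
Let $\lambda>0$ be rational and put $\delta(e)=\lambda\pi(e)-(1,\dots,1)$.
The \emph{slack loop} $\slack_\lambda$ is the following transition relation on $Q\times\Q^c$.
There is a step from $(q,y)$ to $(q',y+\delta(e))$ whenever $y\ge0$ and $e$ is an edge from $q$ to $q'$.
\end{definition}

We use lexicographic ranking functions with affine components~\cite{ADFG10,LH14}, in the following form.

\begin{definition}[Ranking function]
A \emph{ranking function} for $\slack_\lambda$ is a tuple of functions $f_i(q,y)=\mu_{i,q}^Ty+\omega_{i,q}$ with $\mu_{i,q}\ge0$ and $\omega_{i,q}\ge0$ such that every step decreases some $f_i$ by at least $1$ and increases no $f_l$ with $l<i$.
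\end{definition}

\begin{theorem}\label{thm-periodic}
The following are equivalent.
\begin{enumerate}[(i)]
\item Some periodic schedule has cycle time at most $\lambda$.
\item Some schedule has $C_s(N)\le\lambda N+O(1)$.
\item $\slack_\lambda$ has an infinite run.
\item $\slack_\lambda$ has no ranking function.
\item Some closed walk $\gamma$ has $\delta(\gamma)\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have already observed that (i) implies (ii).

(ii)$\Rightarrow$(iii).
Let $s$ be normal with $C_s(N)\le\lambda N+L$ for all $N$, where $L\in\N$.
Then $x_v(t)\ge(t-L)/\lambda-1$.
Along the walk of $s$, the values $y_j(t)=\lambda x_{r_j}(t)-t+L+\lambda$ are nonnegative and form a run.

(iii)$\Rightarrow$(iv).
Given a ranking function and an infinite run, choose an index $i$ as in the definition for each step.
Take the least index chosen infinitely often.
The corresponding $f_i$ tends to $-\infty$, although it is nonnegative on the run.

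(iv)$\Rightarrow$(v).
Suppose that (v) fails.
Let $E$ be a nonempty set of edges that is connected when directions are ignored.
For an edge $e$ from $q$ to $q'$, put $\Delta_e=\mu^T\delta(e)+\omega_{q'}-\omega_q$, and consider the system
\[
\mu\ge0\ \land\ \bigwedge_{e\in E}\Delta_e\le0\ \land\ \sum_{e\in E}\Delta_e<0
\]
in the unknowns $\mu$ and $\omega$.
If it has no solution, Theorem~\ref{thm-motzkin} gives $\xi_e\ge0$ and $\zeta\ge0$ such that $\sum_e(1+\xi_e)\Delta_e=\zeta^T\mu$ identically.
Comparing coefficients shows that $(1+\xi_e)_e$ is a circulation with $\sum_e(1+\xi_e)\delta(e)\ge0$.
It is positive on the connected set $E$.
After clearing denominators, an Euler tour satisfies (v), a contradiction.

So the system has a solution.
By scaling and by adding a constant to $\omega$, we may assume that $\omega\ge0$ and that each negative $\Delta_e$ is at most $-1$.
Apply this to each connected component of the set of all edges, and let the solutions define $f_1$.
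Delete the edges with $\Delta_e<0$ and repeat to define $f_2,f_3,\dots$, using the value zero at states with no remaining edge.
When no edge is left, we have a ranking function.

(v)$\Rightarrow$(i).
Write $T=|\gamma|$ and $\pi_j=\pi_j(\gamma)\ge T/\lambda>0$, and take $\sigma$ from Lemma~\ref{lem-walks}(b).
We first slow all components down to a common rate.
Put $M=\prod_j\pi_j$, $K=M\min_j\pi_j$ and $n_j=K/\pi_j\le M$.
Call $[iT,(i+1)T)$ the $i$-th period.
For $\alpha\in\Z$ and $0\le\beta<n_j$, move the jobs of component $j$ that start in period $\alpha n_j+\beta$ to the same offsets in period $\alpha M+\beta$.

All periods of $\sigma$ have the same pattern of starts.
So the new pairs of task and start time form a submultiset of the old ones, and the processor bound holds.
Within a component, the displacement is a nondecreasing function of the start time, so the inner arcs hold.
The new start times satisfy $\sigma'(v,k+K)=\sigma'(v,k)+MT$.

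Now delay component $j$ by $j\,d\,MT$ for an integer $d$.
This only renumbers its jobs, and for large $d$ it establishes the outer arcs.
Restricting to $k\ge0$ and shifting time gives a $K$-periodic schedule with cycle time $T/\min_j\pi_j\le\lambda$.
\qed
\end{proof}

\begin{example}
For a strongly connected instance, $\rho$ is attained by a single cycle.
This cycle satisfies (v) for $\lambda=\lambda^*$, so an optimal periodic schedule exists.
\end{example}

\section{Examples without a Periodic Optimum}\label{sec-examples}

Both lower bounds in this section are lexicographic arguments with two levels.
A schedule with lag $L$ can afford only $O(L+1)$ defects, such as idle time units.
Between two defects, some ring steadily uses up its slack, which is also $O(L+1)$.

\begin{lemma}\label{lem-balance}
Suppose that all tasks together have length $m\lambda^*$.
Let $s$ be a schedule, $L=L_s(N)$ and $0\le t\le\lambda^*N+L$.
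The total idle time before $t$ is $O(L+1)$.
A component of total length $w$ receives processing time $wt/\lambda^*\pm O(L+1)$ before $t$.
\end{lemma}
\begin{proof}
At least $\lfloor(t-L)/\lambda^*\rfloor$ iterations are complete at time $t$.
So the component has received at least $wt/\lambda^*-O(L+1)$.
These lower bounds add up to $mt-O(L+1)$, while processing time and idle time add up to $mt$.
\qed
\end{proof}

\subsection{Two Processors}

\begin{definition}[Frame]
An instance with $m=2$ is \emph{framed} if it contains a ring $(b_1,\D,\dots,b_r,\D)$, called the \emph{frame}, and the other tasks have total length $\sum_ib_i$.
We put $\lambda_0=\sum_i(b_i+1)$.
\end{definition}

The total length of all tasks is $2\lambda_0$, so $\lambda^*\ge\lambda_0$.
We call the levels $\D$ of the frame \emph{barriers}, and the execution intervals of its other jobs \emph{windows}.
A window is \emph{perfect} if no processor is idle during it and the two neighboring barriers occupy both processors in the time units just before and just after it.
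A perfect window is thus filled exactly by whole jobs from outside the frame.

\begin{lemma}\label{lem-frame}
In a framed instance with $\lambda^*=\lambda_0$, let $s$ be normal and $L=L_s(N)$.
All but $O(L+1)$ windows of the first $N$ iterations are perfect.
\end{lemma}
\begin{proof}
Consecutive windows are at least one time unit apart.
If they are exactly one unit apart, the barrier between them occupies both processors in that unit.
As $C_s(N)\le\lambda_0N+L$, at most $L$ gaps are longer.
The idle time before $C_s(N)$ is at most $2C_s(N)-2\lambda_0N\le2L$.
\qed
\end{proof}

\begin{theorem}\label{thm-two}
The instance in Figure~\ref{fig-intro} has $\lambda^*=77$, and every schedule has lag $\Omega(\sqrt N)$.
In particular, no periodic schedule is optimal.
\end{theorem}
\begin{proof}
The instance is framed with $\lambda_0=77$, since $X$ and $Y$ have lengths $40$ and $30$.
The ring $X$ is between two jobs exactly at the positions congruent modulo $20$ to an element of
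\[
Z=\{0,4,8,12,16\}\cup\{1,11\}.
\]
We can execute $N$ iterations in time $77N+1$ as follows.
In each of the first $5N$ windows, execute one job of $Y$ and advance $X$ by $4$.
Use one extra time unit to advance $X$ by $1$.
In each of the remaining $2N$ windows, advance $X$ by $10$, omitting the very last job.
Hence $\lambda^*=77$.

Now let $s$ be normal and $L=L_s(N)$.
A perfect window either contains one job of $Y$ and advances $X$ by $4$, or contains no job of $Y$ and advances $X$ by $10$.
By inspection of $Z$, the first kind begins and ends at even positions of $X$, and the second kind at odd positions.
The ring $X$ does not move between consecutive perfect windows, so these are of the same kind.

During $\ell$ consecutive perfect windows, $Y$ therefore receives processing time $0$ or $6\ell$.
Lemma~\ref{lem-balance} requires $30\ell/7\pm O(L+1)$, so $\ell=O(L+1)$.
Together with Lemma~\ref{lem-frame}, this gives $7N=O((L+1)^2)$.
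Lemma~\ref{lem-normal} extends the bound to all schedules.
\qed
\end{proof}

\subsection{Unit Tasks}

Let $\U$ abbreviate the two consecutive levels $1,1$.
For $m\ge3$, consider the instance made of the rings
\[
A=(\D,\D,\D,\D,1)^5,\qquad B=(\U,\D,\D,\D,\U,\D,\D,\D,\D)^2,
\]
and $m-3$ copies of the ring $(1)^{27}$.
The rings $A$ and $B$ have $45$ and $36$ tasks, so there are $27m$ tasks in total.

\begin{theorem}\label{thm-three}
This instance has $\lambda^*=27$, and every schedule has lag $\Omega(\sqrt N)$.
In particular, no periodic schedule is optimal.
\end{theorem}
\begin{proof}
In a normal schedule, call a time unit \emph{regular} if all processors are busy and every ring $(1)^{27}$ is running.
In such a unit, one of $A$ and $B$ executes two jobs and the other executes one.
The ring $A$ can execute two jobs only from the positions $0,2,4,6$ modulo $9$.

Consider consecutive regular units.
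The ring $B$ processes its letters $\U$ and $\D$ one after another.
A letter $\D$ may take one unit, and then $A$ advances by $1$.
Either letter may take two units, and then $A$ advances by $4$; this is possible exactly from the positions $0,2,4$ modulo $9$.
The following table lists the positions that $A$ can reach.
\[
\begin{array}{c|c|c}
\text{start}&\text{after }\U\D\D\D&\text{after }\U\D\D\D\D\\\hline
0&7,\,10,\,\mathbf{13}&8,\,\mathbf{11},\,14,\,17\\
2&\mathbf{9}&10,\,\mathbf{13}\\
4&\mathbf{11},\,14,\,17&12,\,15,\,\mathbf{18}
\end{array}
\]
Only the bold entries are congruent to $0$, $2$ or $4$, so only they permit the next $\U$.
Hence, if the regular units continue, a full pass through $\U\D\D\D\,\U\D\D\D\D$ moves $A$ in one of three ways:
\[
0\to13\to27,\qquad 2\to9\to20,\qquad 4\to11\to22.
\]
Each of them returns to its starting residue modulo $9$.
The first advances $A$ by $27$ in $15$ time units, and the other two advance $A$ by $18$ in $12$ time units.

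Perform $N$ passes of the first kind, use one extra unit to advance $A$ by $2$, and perform $N$ passes of the second kind.
This completes $N$ iterations in time $27N+1$.
The total length of the tasks gives $\lambda^*\ge27$, so $\lambda^*=27$.

Now let $s$ be normal and $L=L_s(N)$.
By Lemma~\ref{lem-balance}, all but $O(L+1)$ of the first $27N$ time units are regular.
During $\ell$ consecutive regular units, $A$ advances by $9\ell/5\pm O(1)$ or by $3\ell/2\pm O(1)$.
The same lemma requires $5\ell/3\pm O(L+1)$.
So $\ell=O(L+1)$ and $27N=O((L+1)^2)$.
\qed
\end{proof}

\section{Computing Optimal Schedules}

\subsection{Unit Tasks on Two Processors}

On one processor, the sequential schedule is optimal and periodic.
For unit tasks, only the case $m=2$ remains, and we solve it with a single weighted matching.

Let $n=|V|$.
In this subsection jobs range over $V\times\Z$, and $x+t$ denotes the job $x$ shifted by $t$ iterations.
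Write $(u,k)\prec(v,l)$ if there is a nonempty path from $u$ to $v$ of height at most $l-k$.
This is a shift-invariant strict partial order, and normal schedules respect it.
Moreover, $x\prec y$ implies $x\prec y+1$.
Number the tasks $0,\dots,n-1$ so that arcs of height $0$ go upwards, and put $\varphi(v,k)=nk+v$.
Then $x\prec y$ implies $\varphi(x)<\varphi(y)$.

\begin{definition}[Pairing graph]
The vertices of the \emph{pairing graph} $H$ are the $2n$ classes of jobs modulo even shifts.
Two distinct classes are adjacent if they contain incomparable jobs $x$ and $y$.
The \emph{cost} of the edge is the least value of $(\varphi(x)-\varphi(y))^2$ over such pairs.
\end{definition}

For fixed $u$ and $v$, the differences $l-k$ for which $(u,k)$ and $(v,l)$ are unrelated by $\prec$ form an interval.
Its ends are given by shortest paths, so $H$ and its costs can be computed in polynomial time.

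Let $\nu$ be the largest size of a matching in $H$, and fix a matching of that size with minimum cost.
For each of its edges, choose a pair of jobs that attains the cost.
These pairs, their even shifts, and the remaining single jobs are called \emph{slots}.
They partition the jobs, and there are $P=2n-\nu$ slots modulo even shifts.
Write $S\to S'$ if $x\prec y$ for some $x\in S$ and $y\in S'$.

\begin{lemma}\label{lem-chain}
There is no chain $S_0\to S_1\to\dots\to S_r=S_0-2t$ with $r\ge1$ and $t\ge0$.
\end{lemma}
\begin{proof}
Take such a chain with $r$ minimal, and extend it by $S_{i+r}=S_i-2t$.
Choose $b_i\in S_i$ and $a_{i+1}\in S_{i+1}$ with $b_i\prec a_{i+1}$, compatibly with this shift.
If $r=1$, then $b_0\prec a_0-2t$ and so $b_0\prec a_0$, which is impossible within a slot.
Thus $r\ge2$.

By minimality, $S_{i-1}\to S_{i+1}$ never holds.
Hence $a_i\ne b_i$, $a_i\not\prec a_{i+1}$ and $b_i\not\prec b_{i+1}$.
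Also $a_{i+1}\prec a_i$ would give $b_i\prec a_i$, and $b_{i+1}\prec b_i$ would give $b_{i+1}\prec a_{i+1}$.
So both $\{a_i,a_{i+1}\}$ and $\{b_i,b_{i+1}\}$ are incomparable pairs.

Suppose that $S_{i+1}=S_i+2t'$.
If $t'\le0$, then $S_i\to S_{i+1}$ is a shorter chain of the forbidden form.
If $t'>0$, then $S_{i+1}\to\dots\to S_{i+r}$ is one.
Therefore $S_i$ and $S_{i+1}$ come from different edges of the matching.

We may replace these two edges by the edges given by $\{a_i,a_{i+1}\}$ and $\{b_i,b_{i+1}\}$.
Expanding the squares shows that the cost changes by at most
\[
2\big(\varphi(a_{i+1})-\varphi(b_i)\big)\big(\varphi(b_{i+1})-\varphi(a_i)\big).
\]
The first bracket is positive and the matching has minimum cost, so the second bracket is nonnegative.
Thus $\varphi(a_i)\le\varphi(b_{i+1})<\varphi(a_{i+2})$ for all $i$.
This contradicts $a_{2r}=a_0-4t$.
\qed
\end{proof}

\begin{theorem}\label{thm-matching}
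For unit tasks on two processors, $\lambda^*=n-\nu/2$.
An optimal $2$-periodic schedule exists and can be computed in polynomial time.
\end{theorem}
\begin{proof}
Choose representatives $S^1,\dots,S^P$ of the slots modulo even shifts.
Each arc $(u,v,h)$ and each $k\in\{0,1\}$ give a constraint $(u,k)\prec(v,k+h)$, and hence a relation $S^i\to S^j+2w$.
Record it as an arc of weight $w$ from $i$ to $j$.
By Lemma~\ref{lem-chain}, every cycle of this digraph has positive weight.

Shortest paths give integers $d_i$ with $w+d_i-d_j\ge0$ on all arcs.
Replacing each $S^i$ by $S^i+2d_i$ makes all weights nonnegative.
The arcs of weight zero are acyclic, so we can renumber the slots to make these arcs go upwards.
Start the jobs of $S^i+2k$ at time $kP+i$.
This respects all arcs and runs at most two jobs at a time.
Restricting to nonnegative iterations and shifting time gives a $2$-periodic schedule with cycle time $P/2=n-\nu/2$.
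Every step, including the minimum-cost matching~\cite{LP86}, takes polynomial time.

For the lower bound, take the set $A$ from Theorem~\ref{thm-ge}, and let $Z$ be an odd component of $H-A$.
The shift by $1$ is an involutive automorphism of $H$ without fixed points.
So $Z+1$ is a component of $H-A$, and it differs from $Z$ because $|Z|$ is odd.
Let $\widehat Z$ be a connected component of the incomparability graph on the jobs whose classes lie in $Z$.
It meets every class of $Z$.

We claim that it meets each class only once.
Otherwise $\widehat Z$ is invariant under a nonzero shift, so $\varphi$ is unbounded on $\widehat Z$ in both directions.
A job $y$ with class in $Z+1$ is comparable to every job of $\widehat Z$.
Since $x\prec y\prec x'$ implies $x\prec x'$, connectedness puts $y$ above all of $\widehat Z$ or below all of it.
This contradicts unboundedness.
Hence $|\widehat Z|=|Z|$ is odd.
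A job outside $\widehat Z$ that is incomparable to a job of $\widehat Z$ has its class in $A$.

Consider the first $N$ iterations of a normal schedule, for even $N$, and pair those of their jobs that run simultaneously.
Paired jobs are incomparable.
For each of the $|A|+2n-2\nu$ odd components, these iterations contain $N/2-O(1)$ disjoint even shifts of $\widehat Z$.
Each of them contains a job that is unpaired, or is paired with one of the $|A|N/2$ jobs whose class is in $A$.
So at least $(n-\nu)N-O(1)$ of the $nN$ jobs are unpaired.
It follows that $C_s(N)\ge(n-\nu/2)N-O(1)$.
\qed
\end{proof}

\subsection{The General Case}

\begin{theorem}\label{thm-pspace}
The number $\lambda^*$ can be computed in polynomial space.
The following problems, where $\lambda$ is a given positive rational, are PSPACE-complete.
\begin{enumerate}[(a)]
\item Is $\lambda^*\le\lambda$?
\item Is there a periodic schedule with cycle time at most $\lambda$?
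\item Is there an optimal periodic schedule?
\end{enumerate}
Hardness holds for $m=2$, unary lengths, and heights in $\{0,1\}$.
For (a) and (b) it holds for strongly connected instances.
\end{theorem}

We prove the theorem in the next three lemmas.

\begin{lemma}
Computing $\lambda^*$ and deciding (a), (b) and (c) take polynomial space.
\end{lemma}
\begin{proof}
The linear program for $\rho$ has $c+1$ constraints apart from nonnegativity, and its coefficients have polynomial size.
So $c+1$ cycles suffice to attain $\rho$, and $\lambda^*$ has polynomial size.
For (a), guess $c+1$ closed walks of length at most $|Q|$ edge by edge, store their lengths and progress, and solve the linear program restricted to them.
This is sound because closed walks decompose into simple cycles.
By Savitch's Theorem, (a) is in PSPACE.
We find $\lambda^*$ by trying all fractions of the given size.

For (b), let $\gamma$ be a closed walk with $\delta(\gamma)\ge0$.
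Cut it at the first visit of each state into at most $|Q|$ pieces.
While a piece has more than $|Q|$ edges, remove a simple cycle from it.
This leaves a closed walk $\gamma_0$ of length at most $|Q|^2$ that visits every state of $\gamma$.
If $\gamma_1,\gamma_2,\dots$ are the removed cycles, then
\[
\delta(\gamma_0)+\sum_{i\ge1}n_i\,\delta(\gamma_i)\ge0,\qquad n_i\ge0
\]
is solvable.
A basic solution has at most $c$ nonzero entries, each of polynomial size.
Let $d$ be their common denominator.
Traverse $\gamma_0$ exactly $d$ times and insert $dn_i$ copies of each $\gamma_i$.
The resulting closed walk has $\delta\ge0$ and at most exponential length, so it can be guessed in polynomial space.
By Theorem~\ref{thm-periodic}, this decides (b).
Problem (c) is (b) for $\lambda=\lambda^*$.
\qed
\end{proof}

For hardness, let $\Phi(x,x')$ be a CNF formula in two vectors of Boolean variables.
A \emph{trace} is a sequence of assignments $x^t$ such that $\Phi(x^{t-1},x^t)$ holds for any two consecutive members.
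Deciding whether an infinite trace exists is the periodic satisfiability problem, which is PSPACE-complete~\cite{Orlin85}.
As there are finitely many assignments, arbitrarily long traces exist if and only if a periodic two-way infinite trace exists.

\begin{lemma}\label{lem-hard}
Problems (a) and (b) are PSPACE-hard.
\end{lemma}
\begin{proof}
A \emph{type} $g$ is a variable $x_i$ or a clause of $\Phi$, and we assume that clauses are nonempty.
The literals of the type $x_i$ are $x_i$ and $\neg x_i$.
Let $|g|$ be the number of literals of $g$, and let $M$ be three times the number of types.
Choose integers $\ell(g,t)\in(M,2M]$ that depend only on $g$ and $t\bmod3$ and are otherwise distinct.
For each $t$ we introduce the following.
\begin{itemize}
\item \emph{Phase} $t$ of the frame has, for every type $g$, one \emph{early} window of length $\ell(g,t)$ and $|g|-1$ \emph{late} windows of length $\ell(g,t-2)$.
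The windows of variables come before those of clauses.
\item The \emph{group} $(g,t)$ has one job of length $\ell(g,t)$ for each literal of $g$.
These jobs follow the last barrier of phase $t-1$ and precede the last barrier of phase $t+2$.
\item If $g$ is a clause, the job of a literal in $(g,t)$ follows the job of the corresponding literal in a variable group.
That group is $(x_i,t-1)$ if the literal is over $x_i$, and $(x_i,t)$ if it is over $x_i'$.
\end{itemize}
Iteration $k$ consists of the phases and groups with $t\in\{3k,3k+1,3k+2\}$.
This defines a strongly connected framed instance with heights in $\{0,1\}$ and lengths at most $2M$.
We take $\lambda=\lambda_0$.
The early window of $g$ in phase $t$ and its late windows in phase $t+2$ are said to \emph{belong} to $(g,t)$.

Suppose that $(x^t)_{t\in\Z}$ is a periodic trace, and run the frame without delay.
In the early window of $(x_i,t)$ put the literal that is true in $x^t$.
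In the early window of a clause group $(g,t)$ put a literal that is true in $(x^{t-1},x^t)$.
Put all other jobs in the late windows of their groups.
An early clause job then follows an early variable job.
A late clause job of $(g,t)$ runs after all variable windows of phase $t+2$.
So all arcs are respected, and restricting to nonnegative iterations gives a periodic schedule with cycle time $\lambda_0$.

Conversely, suppose that $\lambda^*\le\lambda_0$.
By Theorem~\ref{thm-value} and Lemmas~\ref{lem-normal} and~\ref{lem-frame}, some schedule has arbitrarily long stretches of perfect windows.
Consider the groups well inside such a stretch.
Two jobs are together longer than $2M$, so each window contains exactly one job, which has the length of the window.
The only jobs of length $\ell(g,t)$ that can run in phases $t$ to $t+2$ are those of $(g,t)$.
Hence each group occupies exactly the windows that belong to it.

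Let $x^t$ be the assignment given by the early jobs of the groups $(x_i,t)$.
The early job of a clause group $(g,t)$ runs in phase $t$.
The variable job that precedes it must be early, since otherwise it would run in phase $t+1$ or $t+2$.
So $(x^{t-1},x^t)$ satisfies every clause, and we obtain arbitrarily long traces.
\qed
\end{proof}

\begin{lemma}
Problem (c) is PSPACE-hard.
\end{lemma}
\begin{proof}
Given $\Phi$, add variables $u_0,u_1,u_2$, with indices modulo $3$.
Let $\Psi$ be a CNF formula stating that $u'_{i+1}=u_i$ for all $i$, that the number of true $u_i$ is not two, and that $\Phi$ holds if this number is one.
The last condition is expressed by the clauses $g\lor\neg u_i\lor u_{i+1}$, for all $i$ and all clauses $g$ of $\Phi$.
Then $\Psi$ has constant traces with $u_0$ true and with $u_0$ false.
In every other infinite trace of $\Psi$, either $u_0$ is also constant, or $u_0$ is true at exactly every third step.
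The latter kind exists if and only if $\Phi$ has an infinite trace.

Build the instance of Lemma~\ref{lem-hard} for $\Psi$ and put $W=12M+1$.
For each group $(u_0,t)$, lengthen the job of the positive literal by $W$, the early window by $3W$, and the late window by $4W$.
Add the independent rings $Y=(2W)^3$ and $Y'=(3W)^4$.
Per iteration, both the windows and the jobs outside the frame gain $21W$.
So the instance is again framed; let $\lambda_0$ refer to the new frame.

Consider the groups well inside a stretch of perfect windows.
As before, each group of a type other than $u_0$ occupies exactly its own windows.
A window of $(u_0,t)$ can therefore contain only jobs of $Y$ and $Y'$ and at most six jobs of type $u_0$.
Their lengths modulo $W$ sum to at most $12M<W$.
So the window contains exactly one job of type $u_0$, and this job is from $(u_0,t)$.
The early jobs thus define a trace of $\Psi$, as before.

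If $u_0$ is true in this trace at step $t$, the two windows of $(u_0,t)$ have spare room $2W$ and $4W$, which must hold three jobs of $Y$.
If it is false, they have spare room $3W$ and $3W$, which must hold two jobs of $Y'$.
Conversely, every two-way infinite trace of $\Psi$ fills all windows in this manner.

Let $N$ be a multiple of $3$.
Follow a constant trace with $u_0$ true for $N/3$ iterations, and then one with $u_0$ false for $2N/3$ iterations.
This executes $3N$ jobs of $Y$ and $4N$ jobs of $Y'$, so it completes $N$ iterations in time $\lambda_0N+O(1)$.
Hence $\lambda^*=\lambda_0$ in all cases.

If $\Phi$ has an infinite trace, take a periodic trace of $\Psi$ in which $u_0$ is true at every third step.
Every three steps execute one iteration each of $Y$ and $Y'$, so we obtain an optimal periodic schedule.
Conversely, an optimal periodic schedule yields a normal schedule with bounded lag.
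By Lemma~\ref{lem-frame}, its windows are eventually all perfect, and they define an infinite trace of $\Psi$.
Both $Y$ and $Y'$ run infinitely often, so $u_0$ is not constant.
Hence $\Phi$ has an infinite trace.
\qed
\end{proof}

\section{Related Work}

Hanen and Munier study cyclic scheduling on identical processors in~\cite{HM95a} and survey the area in~\cite{HM95b}.
Munier proves NP-hardness~\cite{Munier96}.
Gasperoni and Schwiegelshohn~\cite{GS94}, Calland, Darte, and Robert~\cite{CDR98}, and Darte and Huard~\cite{DH00} compute approximately optimal schedules by retiming; we use the retiming step in Theorem~\ref{thm-matching}.
Exact modulo schedulers such as~\cite{Roorda26} optimize within a class of periodic schedules.
Section~\ref{sec-examples} shows that no amount of unrolling makes such a class optimal in general.

Schwiegelshohn, Gasperoni, and Ebcio\u{g}lu show that loops with conditional jumps may have no time-optimal parallel program, even with unlimited resources~\cite{SGE91}.
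Our examples have no branches, and the obstruction is the processor bound.

Fujii, Kasami, and Ninomiya reduce acyclic two-processor scheduling of unit tasks to matching in the incomparability graph~\cite{FKN69}, and Theorem~\ref{thm-matching} builds on this idea.
Orlin studies matchings in periodic graphs~\cite{Orlin83}.
Chr\'etienne transfers the guarantee of the Coffman--Graham algorithm to strongly connected cyclic instances~\cite{Chretienne99}.
Our theorem needs no connectivity assumption, bounds $K$ by $2$, and gives a polynomial algorithm.
A recent preprint solves the acyclic unit problem on three processors in polynomial time~\cite{OpenAI26}; in the cyclic setting, three processors are where dominance fails.

The graph arguments of Section~\ref{sec-slack} adapt known techniques.
The decomposition by repeated linear programming goes back to Karp, Miller, and Winograd~\cite{KMW67} and to Kosaraju and Sullivan~\cite{KS88}.
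Alias et al.\ use it to construct lexicographic ranking functions~\cite{ADFG10}, and Leike and Heizmann treat such functions as templates solved with Motzkin's Theorem~\cite{LH14}.
It is also known that several mean-payoff objectives on a graph may require infinite memory~\cite{VCDHRR15}.
Section~\ref{sec-examples} shows that this phenomenon already arises from precedence constraints and identical processors.

Orlin shows that many NP-complete problems have PSPACE-complete periodic versions~\cite{Orlin85}, and our reductions start from his satisfiability problem.
Fotakis et al.\ recently used the same starting point for pinwheel scheduling~\cite{Fotakis26}, which has recurring deadlines in place of precedence constraints.

\end{document}
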